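\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ww}{\mathfrak w}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\DGL}{\mathsf{DGL}}
\newcommand{\DGC}{\mathsf{DGC}}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lmm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{varthm}{Theorem}
\renewcommand{\thevarthm}{\Alph{varthm}}
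\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title{The realization problem for Lie algebra cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a finite simply connected CW complex. We construct a finite-dimensional solvable Lie algebra over $\Q$ whose Chevalley--Eilenberg algebra is a rational model for $X\times S^1$, in all degrees. In general the circle cannot be omitted. For Lie algebras of arbitrary dimension in characteristic zero we prove a functorial Kan--Thurston theorem. It shows that Lie algebras up to homology isomorphism have the same homotopy theory as connected cocommutative differential graded coalgebras up to quasi-isomorphism.

As applications, we determine the cohomology rings of linear algebraic groups without additive characters and the Betti numbers of finite-dimensional Lie algebras with $b_1=1$, both in characteristic zero.
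\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In~\cite{CE48}, C.~Chevalley and S.~Eilenberg attached to a Lie algebra $\g$ a commutative differential graded algebra (cdga)
$$C^*(\g)=\Hom(\Lambda^*\g,\kk).$$
By the work of D.~Quillen~\cite{Qui69} and D.~Sullivan~\cite{Sul77}, cdgas are models for rational homotopy types. For example, $C^*(\g)$ models a product of odd spheres if $\g$ is reductive, and a nilmanifold if $\g$ is a rational nilpotent Lie algebra~\cite{Nom54}. The \emph{realization problem} asks which homotopy types, and in particular which cohomology rings, come from Lie algebras.

For discrete groups the corresponding question was answered by D.~Kan and W.~Thurston~\cite{KT76}: every connected space has the homology of a group. G.~Baumslag, E.~Dyer, and A.~Heller~\cite{BDH80} added that a finite complex is realized by a group with a finite classifying space. Lie algebras have a plus construction~\cite{Liv99}, \cite{CRS04}, but to our knowledge no general realization theorem has been proved for them. In finite dimensions the classical results are restrictions. The Euler characteristic of a non-zero Lie algebra vanishes, a unimodular Lie algebra satisfies Poincar\'e duality~\cite{Ksz50}, a nilpotent one has all intermediate Betti numbers at least two~\cite{Dix55}, and a formal nilpotent one is abelian~\cite{Has89}.

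We solve the problem for Lie algebras of arbitrary dimension in characteristic zero. We also show that finite-dimensional Lie algebras already realize all finite simply connected homotopy types, once these are multiplied by a single circle.

\subsection{Results}
We fix a field $\kk$ of characteristic zero. Let $\Lambda(\eta)$ be the exterior algebra on a cocycle of degree one.

\begin{varthm}[Theorem~\ref{thm: solvable}]\label{thm: A}
Let $A$ be a cdga such that $H^0(A)=\kk$, $H^1(A)=0$, and $H^*(A)$ is finite-dimensional. Then there is a finite-dimensional solvable Lie algebra $\g$, with a nilpotent ideal of codimension one, such that
$$C^*(\g)\simeq A\otimes\Lambda(\eta)$$
as cdgas. In particular, if $X$ is a finite simply connected complex, then $X\times S^1$ has the rational homotopy type of a finite-dimensional solvable Lie algebra over $\Q$.
\end{varthm}

The equivalence holds in all degrees. So $\g$ has no cohomology above degree $\dim X+1$, although its dimension is usually much larger. Neither the factor $\Lambda(\eta)$, nor the condition on $H^1$, nor the condition on the characteristic can be dropped, see Section~\ref{sec: hypotheses}. We do not classify the cdgas with $H^1(A)\neq0$ for which the conclusion holds.

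The Lie algebra $\g$ is explicit. Let $L$ be a differential graded Lie algebra (dgl) Koszul dual to $A$, and let $\Omega$ be the algebra of polynomial differential forms on affine $n$-space. The cycles of degree zero in $L\otimes\Omega$ form an ordinary Lie algebra on which the translations act. The semidirect product contains a finite-dimensional nilpotent subalgebra $\n$ whose $\GL_n$-invariant cochains are exactly a truncation of $C^*(L)$ (Theorem~\ref{thm: invariants}). If $L$ is free on generators of degree at most $n$, this truncation does not change the cohomology. Finally, Kostant's theorem lets us trade $\GL_n$ for a single grading derivation.

With infinitely many variables there is no truncation, and the circle disappears. This gives the analog of the Kan--Thurston theorem.

\begin{varthm}[Theorem~\ref{thm: KT}]\label{thm: B}
There is a functor $\KT$ from non-negatively graded dgls to Lie algebras, together with a natural surjection $\KT(L)\to H_0(L)$ and a natural chain of dgl maps over $H_0(L)$ connecting $\KT(L)$ with $L$. Every map in the chain induces an isomorphism on homology with coefficients in any $H_0(L)$-module.
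\end{varthm}

Let $\Lie$ be the category of Lie algebras, and let $\mathcal H$ be the class of homomorphisms which induce isomorphisms on $H_*(-;\kk)$. Let $\DGC$ be the category of connected cocommutative differential graded coalgebras, and let $\mathcal Q$ be the class of quasi-isomorphisms.

\begin{varthm}[Theorem~\ref{thm: equivalence}]\label{thm: C}
The Chevalley--Eilenberg chain functor induces an equivalence of $\infty$-categories
$$C_*\colon \Lie[\mathcal H^{-1}]\xrightarrow{\ \simeq\ }\DGC[\mathcal Q^{-1}].$$
Every connected cdga of finite type is quasi-isomorphic to $C^*(\g)$ for some Lie algebra~$\g$. In particular, every connected graded commutative algebra of finite type is the cohomology ring of a Lie algebra.
\end{varthm}

Several ingredients are borrowed. Tensoring a dgl with polynomial forms goes back to D.~Sullivan~\cite{Sul77} and V.~Hinich~\cite{Hin97}, who use Maurer--Cartan elements where we use cycles of degree zero. Computing cochains by the invariant theory of $\GL_n$, with a truncated algebra as the outcome, is the method of I.~M.~Gelfand and D.~B.~Fuks~\cite{GF70}. The closest earlier work known to us is by A.~Khoroshkin~\cite{Kho07}, who applied this method to vector fields extended by functions with values in a Lie algebra and obtained a truncated Weil algebra. Such functions are our cycles in the special case where $L$ is the cone on a Lie algebra. Our comparison map is a form of the descent equations of gauge theory, see e.g.~\cite{DHTV92}.

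\subsection{Applications}
For a linear algebraic group $G$, let $H^*(G;\kk)$ be the cohomology of the trivial module in the category of rational $G$-modules.

\begin{varthm}[Corollaries~\ref{cor: groups} and~\ref{cor: betti}]\label{thm: D}
\leavevmode
\begin{enumerate}
\item The rings $H^*(G;\kk)$, where $G$ is a linear algebraic group with $\Hom(G,\mathbf G_a)=0$, are exactly the finite-dimensional connected graded commutative algebras which vanish in degree one. Each of them is realized by a connected solvable group.
\item The Poincar\'e polynomials of finite-dimensional Lie algebras with $b_1=1$ are exactly the polynomials $(1+t)(1+t^2P(t))$, where $P$ has non-negative integer coefficients.
\end{enumerate}
\end{varthm}

\subsection{Organization}
Section~\ref{sec: background} collects the facts on Koszul duality and on representations of $\GL_n$ that we use. In Section~\ref{sec: finite} we construct the Lie algebra $\n$, compute its invariant cochains, and prove Theorem~\ref{thm: A}. Theorems~\ref{thm: B} and~\ref{thm: C} are proved in Section~\ref{sec: KT}, which is independent of Section~\ref{sec: finite}. In Section~\ref{sec: applications} we deduce Theorem~\ref{thm: D}.

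\subsection{Notation}
Cdgas lie in non-negative cohomological degrees. Dgls and coalgebras lie in non-negative homological degrees, except for auxiliary tensor products such as $L\otimes\Omega$. Homological degree $j$ is identified with cohomological degree $-j$, and the Koszul sign rule is used throughout. A \emph{Lie algebra} is a dgl concentrated in degree zero. An algebra or coalgebra is \emph{connected} if its part of degree zero is $\kk$. A graded vector space is \emph{of finite type} if it is finite-dimensional in each degree. The symbol $\simeq$ between algebras or coalgebras denotes a chain of quasi-isomorphisms.

For a dgl $(L,\partial)$, we write $C_*(L)=\Sym(sL)$ for the Chevalley--Eilenberg coalgebra, where $(sL)_{j+1}=L_j$, and $C^*(L)$ for the dual cdga. If $M$ is an $H_0(L)$-module, then $H_*(L;M)$ is the homology of the Chevalley--Eilenberg complex $\Sym(sL)\otimes M$. The notation $H_*(L)$, without coefficients, means the homology of $(L,\partial)$.

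\section{Algebraic background}\label{sec: background}

In this section we recall standard material. The main point of Section~\ref{sec: koszul} is Proposition~\ref{prop: truncation}, which replaces a cdga by a truncated Chevalley--Eilenberg algebra. Section~\ref{sec: reps} contains two lemmas on the general linear group.

\subsection{Koszul duality}\label{sec: koszul}

\begin{thm}[Quillen, Neisendorfer]\label{thm: koszul}
The functor $C_*\colon\DGL\to\DGC$ from the category of dgls has a left adjoint $\LL$. As a graded Lie algebra, $\LL(C)$ is free on $s^{-1}C_{>0}$. The unit $C\to C_*\LL(C)$ is a quasi-isomorphism for every $C\in\DGC$.
\end{thm}

\begin{proof}
See~\cite[Appendix~B]{Qui69} and~\cite[Section~4]{Nei78}, or~\cite[Section~11.3]{LV12}.
\end{proof}

We also use the following facts, see~\cite[Sections~22--23]{FHT01} and~\cite[Appendix~B]{Qui69}.
\begin{enumerate}
\item A quasi-isomorphism $L\to L'$ of dgls induces an isomorphism on $H_*(-;M)$ for every $H_0(L')$-module $M$. This follows by filtering by word length.
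\item If $L$ is the free graded Lie algebra on $U$ and $\partial=0$, then $H_*(L;\kk)=\kk\oplus sU$.
\item Let $L$ be of finite type and let $B$ be a finite-dimensional cdga. Then $C^*(L)$ is the free graded commutative algebra on $(sL)^*$, so graded algebra maps $C^*(L)\to B$ correspond to elements $\tau\in L\otimes B$ of cohomological degree one. Such a map commutes with the differentials if and only if
\begin{equation}\label{eq: MC}
\partial\tau+d_B\tau+\tfrac12[\tau,\tau]=0.
\end{equation}
\end{enumerate}

\begin{dfn}\label{dfn: internal}
Let $L$ be a dgl of finite type. A generator of $C^*(L)$ dual to $L_j$ has degree $j+1$; we give it \emph{internal degree} $j$ and extend this grading multiplicatively. The quadratic part of the differential preserves the internal degree, and the linear part raises it by one. So the monomials of internal degree greater than $n$ span a differential ideal. We denote the quotient cdga by $C^*_{\leq n}(L)$.
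\end{dfn}

\begin{prop}\label{prop: truncation}
Let $A$ be a cdga with finite-dimensional cohomology such that $H^0(A)=\kk$ and $H^1(A)=0$. Choose $n\geq1$ with $H^j(A)=0$ for $j>n+1$. Then there is a dgl $L$ of finite type such that $L_0=0$ and $C^*_{\leq n}(L)\simeq A$.
\end{prop}

\begin{proof}
The minimal Sullivan model $\mathcal M$ of $A$ is of finite type, with $\mathcal M^0=\kk$ and $\mathcal M^1=0$, see~\cite[Section~12]{FHT01}. Let $S\subset\mathcal M^{n+1}$ be a complement to the cocycles. Then $S\oplus\mathcal M^{>n+1}$ is an acyclic differential ideal. Let $C$ be the coalgebra dual to the quotient by this ideal, and put $L=\LL(C)$. By Theorem~\ref{thm: koszul}, we have $C^*(L)\simeq A$, and $L$ is free as a graded Lie algebra on a finite-dimensional space $U$ lying in degrees $1,\dots,n$.

It remains to check that the kernel of $C^*(L)\to C^*_{\leq n}(L)$ is acyclic. Filter it by internal degree. The filtration is finite in each degree, because the internal degree of a monomial does not exceed its degree. The graded piece of internal degree $m>n$ is the corresponding summand of the Chevalley--Eilenberg complex of $(L,0)$. By fact~(2), its cohomology is dual to $sU_m=0$.
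\end{proof}

\subsection{Representations of the general linear group}\label{sec: reps}
Let $E$ be a vector space of dimension $n$ with a fixed basis, and write $\GL_n=\GL(E)$. Rational representations of $\GL_n$ are completely reducible. An irreducible representation is \emph{polynomial of degree $w$} if it is a summand of $E^{\otimes w}$.

\begin{lmm}\label{lmm: exterior}
Let $P_1,\dots,P_r$ be irreducible polynomial representations of degrees $w_1,\dots,w_r$. The space
$$\Hom_{\GL_n}(P_1\otimes\dots\otimes P_r,\Lambda^mE)$$
is zero unless $w_1+\dots+w_r=m\leq n$ and $P_i\cong\Lambda^{w_i}E$ for all $i$. In the remaining case it is the line spanned by the exterior product.
\end{lmm}

\begin{proof}
The action of the scalar matrices shows that we may assume $\sum w_i=m$. An equivariant map to $\Lambda^mE$ extends from the summand $P_1\otimes\dots\otimes P_r$ to $E^{\otimes m}$. By Schur--Weyl duality, the extension is a multiple of the projection $E^{\otimes m}\to\Lambda^mE$. This projection factors through $\Lambda^{w_1}E\otimes\dots\otimes\Lambda^{w_r}E$. Each map $P_i\to\Lambda^{w_i}E$ is zero or an isomorphism, and the lemma follows.
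\end{proof}

Let $T\subset\GL_n$ be the diagonal torus, and let $\uu$ be the Lie algebra of strictly upper triangular matrices.

\begin{lmm}[Kostant]\label{lmm: kostant}
Let $P$ be a finite-dimensional rational representation of $\GL_n$. Then $H^0(\uu;P)^T=P^{\GL_n}$, and $H^q(\uu;P)^T=0$ for $q>0$.
\end{lmm}

\begin{proof}
We may assume that $P$ is irreducible with highest weight $\lambda$. By~\cite[Theorem~5.14]{Kos61}, the weights of $H^q(\uu;P)$ are $\sigma(\lambda+\rho)-\rho$, each with multiplicity one. Here $\rho$ is the half-sum of the positive roots and $\sigma$ runs over the permutations of length $q$. Both $\lambda+\rho$ and $\rho$ are strictly dominant, so such a weight is zero only if $\sigma=1$ and $\lambda=0$.
\end{proof}

\section{Finite-dimensional Lie algebras}\label{sec: finite}

In this section we prove Theorem~\ref{thm: A}. The Lie algebra $\n$ is introduced in Definition~\ref{dfn: n}. Its invariant cochains are identified with $C^*_{\leq n}(L)$ in Theorem~\ref{thm: invariants}, and in Section~\ref{sec: solvable} we pass to a solvable Lie algebra. In Sections~\ref{sec: forms} and~\ref{sec: invariants}, $n\geq1$ is an integer and $L$ is any dgl of finite type with $L_0=0$.

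\subsection{Closed forms with values in a dgl}\label{sec: forms}
Let $t_1,\dots,t_n$ be the basis of $E$, and let
$$\Omega=\kk[t_1,\dots,t_n]\otimes\Lambda(dt_1,\dots,dt_n)$$
be the polynomial de Rham algebra, with differential $d_\Omega$. We give $t_i$ and $dt_i$ \emph{weight} one. As a representation of $\GL_n$, the part of weight $w$ is
$$\Omega_w=\bigoplus_{a+j=w}\Sym^aE\otimes\Lambda^jE.$$
Let $V\cong E^*$ be the abelian Lie algebra spanned by the vector fields $e_i=\partial/\partial t_i$. It acts on $\Omega$ by Lie derivatives, and
\begin{equation}\label{eq: de Rham}
d_\Omega=\sum_i dt_i\cdot e_i.
\end{equation}

The tensor product $L\otimes\Omega$ is a $\Z$-graded dgl with differential $D=\partial+d_\Omega$. Its part of degree zero is $\bigoplus_{j=1}^nL_j\otimes\Omega^j$. Let $\Omega^j_{\mathrm b}\subset\Omega^j$ be the space of $j$-forms whose coefficients are polynomials of degree at most $j$. Then $\Omega^i_{\mathrm b}\cdot\Omega^j_{\mathrm b}\subset\Omega^{i+j}_{\mathrm b}$, and these spaces are stable under $V$ and $\GL_n$.

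\begin{dfn}\label{dfn: n}
We define Lie algebras with a $\GL_n$-action by
$$\m=\Big\{\alpha\in\bigoplus_{j=1}^nL_j\otimes\Omega^j_{\mathrm b}\ \Big|\ D\alpha=0\Big\},\qquad \n=V\ltimes\m.$$
The differential $D$ preserves the weight, so $\m=\bigoplus_{w\geq1}\m_w$.
\end{dfn}

\begin{lmm}\label{lmm: nilpotent}
The Lie algebra $\n$ is finite-dimensional and nilpotent.
\end{lmm}

\begin{proof}
It is a subalgebra of the finite-dimensional Lie algebra $V\ltimes\bigoplus_{j=1}^nL_j\otimes\Omega^j_{\mathrm b}$. Put $V$ in degree $1$ and $L_j\otimes\Sym^aE\otimes\Lambda^jE$ in degree $2j-a$. This is a Lie algebra grading. It is positive, since $a\leq j$ and $j\geq1$.
\end{proof}

For $1\leq w\leq n$, let $\m'_w\subset\m_w$ be the isotypic component of $\Lambda^wE$. Setting $t_1=\dots=t_n=0$ in the coefficients of a form gives an equivariant map
$$\mathrm{ev}\colon\m_w\to L_w\otimes\Lambda^wE.$$

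\begin{lmm}\label{lmm: isotypic}
The map $\mathrm{ev}$ restricts to an isomorphism $\m'_w\cong L_w\otimes\Lambda^wE$, and it vanishes on all other isotypic components of $\m_w$.
\end{lmm}

\begin{proof}
By Lemma~\ref{lmm: exterior}, the representation $\Lambda^wE$ occurs in $\Sym^aE\otimes\Lambda^{w-a}E$ only for $a=0$ and $a=1$, once in each case. The first copy consists of the constant $w$-forms $\omega$. The second consists of their contractions $\iota\omega$ with the Euler vector field, and $d_\Omega\iota\omega=w\omega$. Therefore the $\Lambda^wE$-isotypic component of the degree zero part of $L\otimes\Omega_w$ is $(L_w\oplus L_{w-1})\otimes\Lambda^wE$. For $x\in L_w$ and $y\in L_{w-1}$ we have
$$D(x\otimes\omega+y\otimes\iota\omega)=\big(\partial x+(-1)^{w-1}wy\big)\otimes\omega+\partial y\otimes\iota\omega.$$
So the cycles in this component are spanned by the elements
$$x\otimes\omega+\frac{(-1)^w}{w}\,\partial x\otimes\iota\omega.$$
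These elements belong to $\m$. Indeed, $\iota\omega\in\Omega^{w-1}_{\mathrm b}$ if $w\geq2$, while $\partial x\in L_0=0$ if $w=1$. The map $\mathrm{ev}$ sends such an element to $x\otimes\omega$, which proves the first claim. The second follows from equivariance.
\end{proof}

\subsection{Invariant cochains}\label{sec: invariants}
Put $B=C^*(\n)$. Let $c_1,\dots,c_n\in V^*$ be the basis dual to $e_1,\dots,e_n$. We identify $V^*$ with $E$ by $c_i\mapsto t_i$, so that
$$B=\Lambda E\otimes\Lambda\m^*$$
as graded algebras with a $\GL_n$-action. Let
$$\varepsilon\colon\Omega\otimes B\to B,\qquad \varepsilon(t_i)=0,\quad\varepsilon(dt_i)=-c_i,$$
be the map of graded algebras which is the identity on $B$. Let $\theta\in\m\otimes\m^*\subset L\otimes\Omega\otimes B$ be the canonical element, and set
$$\tau=(\mathrm{id}_L\otimes\varepsilon)(\theta)\in L\otimes B.$$
This is a $\GL_n$-invariant element of cohomological degree one.

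\begin{lmm}\label{lmm: descent}
The element $\tau$ satisfies the Maurer--Cartan equation~\eqref{eq: MC}.
\end{lmm}

\begin{proof}
The canonical element $\sum_ie_i\otimes c_i+\theta$ of $\n\otimes B$ corresponds to the identity of $B$, so it satisfies the Maurer--Cartan equation. The components of this equation in $V\otimes B$ and in $\m\otimes B$ are
$$d_Bc_i=0,\qquad d_B\theta+\delta\theta+\tfrac12[\theta,\theta]=0,$$
where $\delta=\sum_ic_i\cdot e_i$ is a derivation of $\Omega\otimes B$. No further signs appear when we regard the second equation in $L\otimes\Omega\otimes B$, because $\m\subset L\otimes\Omega$ has degree zero. Since $\m$ consists of cycles, we also have $\partial\theta+d_\Omega\theta=0$. Hence
\begin{equation}\label{eq: descent}
\partial\theta+(d_\Omega+\delta)\theta+d_B\theta+\tfrac12[\theta,\theta]=0.
\end{equation}
By~\eqref{eq: de Rham}, we have $d_\Omega+\delta=\sum_i(dt_i+c_i)\cdot e_i$, and so $\varepsilon\circ(d_\Omega+\delta)=0$. Moreover, $\varepsilon$ commutes with $d_B$ because $d_Bc_i=0$. It remains to apply the map of graded Lie algebras $\mathrm{id}_L\otimes\varepsilon$ to~\eqref{eq: descent}.
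\end{proof}

Thus $\tau$ defines a map of cdgas $\psi\colon C^*(L)\to C^*(\n)^{\GL_n}$.

\begin{thm}\label{thm: invariants}
The map $\psi$ induces an isomorphism of cdgas
$$C^*_{\leq n}(L)\xrightarrow{\ \cong\ }C^*(\n)^{\GL_n}.$$
\end{thm}

\begin{proof}
Let $K=(sL)^*$ be the space of generators of $C^*(L)$. If $\xi\in K$ has internal degree $w$, then, up to a sign depending only on $w$, the element $\psi(\xi)$ is
$$(\xi\otimes\mathrm{id})\circ\mathrm{ev}\in\Hom_{\GL_n}(\m_w,\Lambda^wE)\subset\Lambda^wE\otimes\m^*.$$
It is zero for $w>n$. Tensoring $r$ such elements and multiplying their factors in $\Lambda E$ gives a map
$$\psi_r\colon K^{\otimes r}\to\big(\Lambda E\otimes(\m^*)^{\otimes r}\big)^{\GL_n}=\bigoplus_{m=0}^n\Hom_{\GL_n}(\m^{\otimes r},\Lambda^mE).$$

Each $\m_w$ is a sum of irreducible polynomial representations of degree $w$. By Lemma~\ref{lmm: exterior}, an equivariant map $\m^{\otimes r}\to\Lambda^mE$ factors through the projection onto
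$$\bigoplus_{w_1+\dots+w_r=m}\m'_{w_1}\otimes\dots\otimes\m'_{w_r}.$$
By Lemmas~\ref{lmm: exterior} and~\ref{lmm: isotypic}, its restriction to each of these summands is the exterior product tensored with a unique linear form on $L_{w_1}\otimes\dots\otimes L_{w_r}$. Therefore $\psi_r$ maps the part of $K^{\otimes r}$ of internal degree at most $n$ isomorphically onto its target, and it vanishes in higher internal degrees.

Let the symmetric group $\Sigma_r$ permute the factors of $K^{\otimes r}$ and of $(\m^*)^{\otimes r}$ with Koszul signs, where $\m^*$ has degree one. The map $\psi_r$ is $\Sigma_r$-equivariant, since $\psi$ has degree zero and $\Lambda E$ is graded commutative. On coinvariants it induces the restriction of $\psi$,
$$\Sym^r(K)\to(\Lambda E\otimes\Lambda^r\m^*)^{\GL_n}.$$
So this restriction is an isomorphism on the part of internal degree at most $n$ and is zero on the rest. The theorem follows by summing over $r$.
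\end{proof}

\subsection{Passage to a solvable Lie algebra}\label{sec: solvable}
If $\rr$ is a finite-dimensional Lie algebra with a grading $\rr=\bigoplus_{i\in\Z}\rr^{(i)}$, then $C^*(\rr)$ inherits a $\Z$-grading preserved by the differential. We write $C^*(\rr)^{(0)}$ for the sub-cdga of grading zero.

\begin{thm}\label{thm: solvable}
Let $A$ be a cdga with finite-dimensional cohomology such that $H^0(A)=\kk$ and $H^1(A)=0$. Then there is a finite-dimensional $\Z$-graded nilpotent Lie algebra $\rr$ with
$$C^*(\rr)^{(0)}\simeq A.$$
If $h$ is the grading derivation of $\rr$ and $\g=\kk h\ltimes\rr$, then $C^*(\g)\simeq A\otimes\Lambda(\eta)$.
\end{thm}

\begin{proof}
Choose $n$ and $L$ as in Proposition~\ref{prop: truncation}. By Theorem~\ref{thm: invariants}, we have $C^*(\n)^{\GL_n}\simeq A$. Put $\rr=\uu\ltimes\n$. This Lie algebra is nilpotent, since $\uu$ and $\n$ are nilpotent and $\uu$ acts nilpotently on $\n$.

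The complex $C^*(\rr)^T$ is the total complex of the bounded double complex $C^p(\uu;C^q(\n))^T$. By Lemma~\ref{lmm: kostant}, its cohomology in the first direction is concentrated in $p=0$, where it equals $C^q(\n)^{\GL_n}$. Hence the inclusion of cdgas
$$C^*(\n)^{\GL_n}\hookrightarrow C^*(\rr)^T$$
is a quasi-isomorphism.

The torus $T$ has finitely many weights on $C^*(\rr)$. So there is a cocharacter $\mathbf G_m\to T$ which pairs non-trivially with each non-zero one. It defines a $\Z$-grading of $\rr$ with $C^*(\rr)^{(0)}=C^*(\rr)^T$. This proves the first claim.

The element $h\in\g$ acts diagonalizably on $C^*(\g)$, and by Cartan's formula its action is null-homotopic. Therefore $C^*(\g)$ is quasi-isomorphic to the kernel of $h$. This kernel is the tensor product of cdgas $C^*(\rr)^{(0)}\otimes\Lambda(\eta)$, where $\eta$ is dual to $h$.
\end{proof}

\begin{exmp}
For $X=S^2$ we take $n=1$, and $L$ is free on an element $x$ of degree one. Then $\m$ is spanned by $u=x\otimes dt$ and $v=x\otimes t\,dt$. The Lie algebra $\rr=\n$ is the Heisenberg algebra with $[e,v]=u$, where $e,u,v$ have gradings $-1,1,2$. The algebra $C^*(\rr)^{(0)}$ is spanned by $1$ and $e^*u^*$.

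For $X=\mathbf{CP}^2$ we take $n=3$, and $L$ is free on $x$ and $y$ of degrees $1$ and $3$ with $\partial y=[x,x]$. Let $a,b,c$ be suitably scaled generators dual to $x$, $[x,x]$, $y$. Then $C^*_{\leq3}(L)$ has the basis $1,a,b,a^2,c,ab,a^3$, with $db=a^2+c$ and $d(ab)=a^3$. Its cohomology is $\kk[a]/(a^3)$.
\end{exmp}

\subsection{Necessity of the hypotheses}\label{sec: hypotheses}

\begin{rmk}
The circle is needed. A non-zero finite-dimensional Lie algebra $\g$ has Euler characteristic zero. If $H^1(\g;\kk)=0$, then $\g$ is also unimodular, and so it satisfies Poincar\'e duality~\cite{Ksz50}. Thus neither $S^2$ nor $S^2\vee S^3\vee S^3$ is realized on its own.
\end{rmk}

\begin{rmk}
A condition on $H^1$ is needed. Let $\mathfrak j$ be the stable term of the lower central series of a finite-dimensional Lie algebra $\g$. Since $[\g,\mathfrak j]=\mathfrak j$, the five-term exact sequence shows that $C^*(\g/\mathfrak j)\to C^*(\g)$ is bijective on $H^1$ and injective on $H^2$. So the $1$-minimal model of $C^*(\g)$ is the finitely generated cdga $C^*(\g/\mathfrak j)$. This excludes $(S^1\vee S^1)\times S^1$.
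\end{rmk}

\begin{rmk}
Over a field of characteristic $p>0$, every element of positive degree in an exterior algebra has zero $p$-th power. Restricting to finite-dimensional subspaces, we see that the same holds in $C^*(\g)$ for every Lie algebra $\g$. So the cohomology ring of $\mathbf{CP}^p$ does not embed in the cohomology of any Lie algebra, and Theorems~\ref{thm: A} and~\ref{thm: C} fail in characteristic $p$.
\end{rmk}

\section{The Kan--Thurston theorem}\label{sec: KT}

In this section we prove Theorems~\ref{thm: B} and~\ref{thm: C}. We now work with countably many variables, and invariant theory is replaced by the observation that any given chain leaves some variable unused. Section~\ref{sec: fields} turns this observation into a vanishing lemma. The functor $\KT$ is constructed in Section~\ref{sec: functor}.

\subsection{Vector fields in infinitely many variables}\label{sec: fields}
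Put
$$\OO=\kk[t_1,t_2,\dots],\qquad\Omega=\OO\otimes\Lambda(dt_1,dt_2,\dots),\qquad W=\bigoplus_{i\geq1}\OO e_i,$$
where $e_i=\partial/\partial t_i$. The Lie algebra $W$ acts on the cdga $\Omega$ by Lie derivatives.

\begin{dfn}
A $W$-module is \emph{smooth} if each of its elements is killed by $e_i$ for almost all $i$. It is \emph{admissible} if it is smooth and has an $\OO$-module structure such that $\xi(fx)=\xi(f)x+f\xi(x)$ for all $\xi\in W$, $f\in\OO$, and all elements $x$.
\end{dfn}

Each $\Omega^j$ is admissible. Direct sums of admissible modules are admissible. So is the tensor product of an admissible module with a smooth one, where $\OO$ acts on the first factor.

\begin{lmm}\label{lmm: vanishing}
Let $\ww\subset W$ be a subalgebra containing all $e_i$. If a $W$-module $N$ is a direct summand of an admissible module, then $H_*(\ww;N)=0$.
\end{lmm}

\begin{proof}
We may assume that $N$ is admissible. Let $z\in\Lambda^q\ww\otimes N$ be a cycle, written as a finite sum of terms $\xi_1\wedge\dots\wedge\xi_q\otimes x$. Choose $i$ such that
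$$\xi(t_i)=0,\qquad[e_i,\xi]=0,\qquad e_i(x)=0$$
for all vector fields $\xi$ and all coefficients $x$ in this sum. Let $t_iz$ be the chain obtained by multiplying the coefficients by $t_i$. The first equation shows that $t_iz$ is a cycle. The other two show that the action of $e_i$ on chains sends $t_iz$ to $z$. By Cartan's formula, this action takes cycles to boundaries.
\end{proof}

The next statement is also a consequence of the computation in~\cite{GF70}. We give a direct proof.

\begin{prop}\label{prop: acyclic}
We have $H_q(W;\kk)=0$ for $q>0$.
\end{prop}

\begin{proof}
Let $W_n\subset W$ be the Lie algebra of polynomial vector fields in $t_1,\dots,t_n$. Since $W=\bigcup_nW_n$, it is enough to show that each inclusion $W_n\to W$ is zero on homology in positive degrees.

Put $\OO'=\kk[t_i\mid i>n]$, and let $V'$ be the span of the $e_i$ with $i>n$. The inclusion factors through the subalgebra
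$$\mathfrak a=V'\ltimes(W_n\otimes\OO')\subset W.$$
For $q>0$, the module $\Lambda^q(W_n\otimes\OO')$ is a summand of $(W_n\otimes\OO')^{\otimes q}$, which is admissible with respect to the variables $t_i$, $i>n$. By Lemma~\ref{lmm: vanishing} for these variables, its $V'$-homology vanishes. So, by the Hochschild--Serre spectral sequence, the projection $\mathfrak a\to V'$ is an isomorphism on $H_*(-;\kk)$. This projection sends $W_n$ to zero.
\end{proof}

\subsection{The functor \texorpdfstring{$\KT$}{KT}}\label{sec: functor}
Let $L$ be an arbitrary dgl. Let $Y(L)\subset L\otimes\Omega$ be the sub-dgl which consists of the cycles of degree zero and of all elements of positive homological degree. Thus
$$Y_0(L)=\Big\{\alpha\in\bigoplus_{j\geq0}L_j\otimes\Omega^j\ \Big|\ (\partial+d_\Omega)\alpha=0\Big\},\qquad Y_m(L)=\bigoplus_{j\geq0}L_{m+j}\otimes\Omega^j,\quad m>0.$$
The Lie algebra $W$ acts on $Y(L)$ by derivations commuting with the differential. It acts trivially on $L=L\otimes1\subset Y(L)$. By the Poincar\'e lemma, the inclusion $L\to Y(L)$ is a quasi-isomorphism.

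\begin{dfn}
The \emph{Kan--Thurston Lie algebra} of $L$ is $\KT(L)=W\ltimes Y_0(L)$.
\end{dfn}

We obtain natural maps of dgls
\begin{equation}\label{eq: chain}
\KT(L)\xrightarrow{\ i\ }W\ltimes Y(L)\xleftarrow{\ j\ }W\times L\xrightarrow{\ \mathrm{pr}\ }L.
\end{equation}
The map $j$ is a quasi-isomorphism, so it identifies $H_0(W\ltimes Y(L))$ with $W\times H_0(L)$. Hence all four dgls map compatibly onto $H_0(L)$, with $W$ mapping to zero.

\begin{thm}\label{thm: KT}
For every $H_0(L)$-module $M$, the three maps in~\eqref{eq: chain} induce isomorphisms on $H_*(-;M)$.
\end{thm}

\begin{proof}
For $j$ this is fact~(1) of Section~\ref{sec: koszul}. For $\mathrm{pr}$ it follows from Proposition~\ref{prop: acyclic} and the K\"unneth formula.

Write $Y=Y(L)$. The map $i$ is injective on Chevalley--Eilenberg complexes, and its cokernel is
$$\Lambda W\otimes N,\qquad N=\Lambda Y_0\otimes\Sym^{\geq1}(sY_{>0})\otimes M.$$
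This is the total complex of the first quadrant double complex $\Lambda^pW\otimes N_q$. The first differential computes the homology of $W$ with coefficients in $N_q$. The second comes from the differential and the bracket of $Y$ and from the action of $Y_0$ on $M$.

The $W$-module $Y_{>0}$ is admissible, while $Y_0$ and $M$ are smooth. Since $\kk$ has characteristic zero, $N_q$ is a direct summand of the admissible module
$$\bigoplus_{a\geq0,\ b\geq1}Y_{>0}^{\otimes b}\otimes Y_0^{\otimes a}\otimes M.$$
By Lemma~\ref{lmm: vanishing}, we have $H_*(W;N_q)=0$ for all $q$. So the cokernel is acyclic.
\end{proof}

\begin{thm}\label{thm: equivalence}
The functor $C_*$ induces an equivalence $\Lie[\mathcal H^{-1}]\simeq\DGC[\mathcal Q^{-1}]$, with inverse induced by $\KT\circ\LL$. If $A$ is a connected cdga of finite type, then $A\simeq C^*(\g)$ for $\g=\KT(\LL(A^*))$.
\end{thm}

\begin{proof}
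Let $\mathcal H$ also denote the class of dgl maps which induce isomorphisms on $H_*(-;\kk)$. By Theorem~\ref{thm: KT}, the functor $\KT$ preserves $\mathcal H$, and~\eqref{eq: chain} is a natural chain of maps in $\mathcal H$ between $\KT(L)$ and $L$. If $L$ is a Lie algebra, then $Y(L)=L$, so the whole chain lies in $\Lie$. Therefore $\KT$ and the inclusion $\Lie\subset\DGL$ induce inverse equivalences between $\DGL[\mathcal H^{-1}]$ and $\Lie[\mathcal H^{-1}]$.

By definition, a dgl map belongs to $\mathcal H$ if and only if $C_*$ takes it to $\mathcal Q$. The unit of the adjunction $\LL\dashv C_*$ belongs to $\mathcal Q$ by Theorem~\ref{thm: koszul}. It follows that $\LL(\mathcal Q)\subset\mathcal H$, and the triangle identity shows that the counit belongs to $\mathcal H$. So $\LL$ and $C_*$ induce inverse equivalences between $\DGC[\mathcal Q^{-1}]$ and $\DGL[\mathcal H^{-1}]$.

Finally, the graded dual $A^*$ is an object of $\DGC$, and we have shown that $A^*\simeq C_*(\g)$. Dualizing this chain of quasi-isomorphisms gives $A\simeq C^*(\g)$.
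\end{proof}

\section{Applications}\label{sec: applications}

In this section we deduce the two parts of Theorem~\ref{thm: D}. In both cases the necessity of the stated conditions is classical, and their sufficiency follows from Theorem~\ref{thm: solvable}.

\subsection{Linear algebraic groups}
A linear algebraic group over $\kk$ is a semidirect product $G=R\ltimes U$ with $R$ reductive and $U$ unipotent. By~\cite{Hoc61}, there is an isomorphism of graded algebras
\begin{equation}\label{eq: hochschild}
H^*(G;\kk)\cong H^*(\mathrm{Lie}\,U;\kk)^R.
\end{equation}

\begin{cor}\label{cor: groups}
For a graded algebra $H$, the following conditions are equivalent:
\begin{enumerate}
\item $H$ is finite-dimensional and graded commutative, $H^0=\kk$, and $H^1=0$;
\item $H\cong H^*(G;\kk)$ for a linear algebraic group $G$ with $\Hom(G,\mathbf G_a)=0$;
\item condition \textup{(2)} holds with $G=\mathbf G_m\ltimes U$ and $U$ unipotent.
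\end{enumerate}
\end{cor}

\begin{proof}
Recall that $H^1(G;\kk)=\Hom(G,\mathbf G_a)$. So (2) implies (1) by~\eqref{eq: hochschild}, and (3) clearly implies (2). Assume (1), and apply Theorem~\ref{thm: solvable} to $H$ with the zero differential. Let $U$ be the unipotent group with Lie algebra $\rr$, on which $\mathbf G_m$ acts through the grading. By~\eqref{eq: hochschild}, the ring $H^*(\mathbf G_m\ltimes U;\kk)$ is the cohomology of $C^*(\rr)^{(0)}$, which is $H$.
\end{proof}

\subsection{Betti numbers}

\begin{cor}\label{cor: betti}
Let $(b_j)_{j\geq0}$ be a finitely supported sequence of integers with $b_0=b_1=1$. It is the sequence of Betti numbers of a finite-dimensional Lie algebra over $\kk$ if and only if
$$p_j=b_j-b_{j-1}+\dots+(-1)^jb_0\geq0\qquad\text{for all }j\geq0.$$
In this case the Lie algebra can be chosen solvable.
\end{cor}

\begin{proof}
Suppose that $b_1(\g)=1$. Then $\g'=[\g,\g]$ has codimension one; choose $x\in\g\setminus\g'$. By the Hochschild--Serre spectral sequence, $b_j(\g)$ is the sum of the dimensions of the kernel of $x$ on $H^j(\g';\kk)$ and of its cokernel on $H^{j-1}(\g';\kk)$. In each degree the kernel and the cokernel have the same dimension. By induction, $p_j$ is the dimension of the kernel in degree $j$, so it is non-negative.

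Conversely, suppose that all $p_j$ are non-negative. We have $p_0=1$ and $p_1=0$. Since $p_j+p_{j-1}=b_j$, we also have $p_j=0$ for large $j$. Let $A$ be the graded algebra with $\dim A^j=p_j$ in which all products of elements of positive degree vanish. Theorem~\ref{thm: solvable} gives a solvable Lie algebra with Poincar\'e polynomial $(1+t)\sum_jp_jt^j=\sum_jb_jt^j$.
\end{proof}

\end{document}
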